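\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\SL}{\textnormal{SL}_2}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf\large Frieze patterns and Farey paths by the corner rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short, Van Son, and Zabolotskii classified the tame $\SL$-tilings and tame friezes over every commutative ring by paths in Farey complexes. Their proof converts both paths and tilings into linear recurrences, and it reaches friezes by first extending them to tilings. Here we give a short proof of the full classification that needs neither step.

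The argument rests on one observation: a corner entry of a 3-by-3 block has cofactor 1, so tameness determines it from the other eight entries. It follows that a tame tiling is determined by two adjacent rows and two adjacent columns, and a tame semiregular frieze by two adjacent columns. The paths can be read directly from these entries.
\end{abstract}

\section{Introduction}\label{section1}

The aim of this paper is to give a simpler proof of the classification of tame $\SL$-tilings and friezes due to Short, Van Son, and Zabolotskii \cite{SVZ}. The classification consists of the three principal theorems of that work, stated below with the same numbers. We prove all three from the definitions, for every ring and every group of units. Throughout, $R$ is a commutative ring with identity, $U$ is a subgroup of its unit group $R^\times$, and $n\geq 2$.

By a \emph{block} of an array $(m_{i,j})$ we mean a submatrix with consecutive row indices and consecutive column indices that lies wholly within the domain of the array.

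\begin{definition}
An \emph{$\SL$-tiling} over $R$ is an array of elements $m_{i,j}$ of $R$, for $i,j\in\mathbb{Z}$, in which every 2-by-2 block has determinant 1 (the \emph{diamond rule}). A \emph{frieze} of width $n$ is an array defined for $0\leq i-j\leq n$ that satisfies the diamond rule and has $m_{j,j}=m_{j+n,j}=0$ for all $j$. An array of either kind is \emph{tame} if every 3-by-3 block has determinant 0.
\end{definition}

A frieze is \emph{semiregular} if $m_{j+1,j}=1$ for all $j$, and \emph{regular} if in addition $m_{j+n-1,j}=1$ for all $j$. We always use the words `row' and `column' in the matrix sense, so the horizontal lines in the customary picture of a frieze are for us the diagonals on which $i-j$ is constant.

Friezes originate with Coxeter \cite{Co}, and those with positive integer entries were classified by Conway and Coxeter \cite{CoCo}. Bergeron and Reutenauer \cite[Proposition~3]{BeRe} parametrised tame tilings over a field by the coefficients of linear recurrences between rows and between columns; for the corresponding treatment of friezes, see \cite{MOST,CuHo}. Paths in the Farey graph were used by Morier-Genoud, Ovsienko, and Tabachnikov \cite{MOT} and then by Short \cite{Sh}, who obtained the classification over $\mathbb{Z}$. Felikson et al.\ \cite{FKST} treated tilings over the Eisenstein integers. Since \cite{SVZ} appeared, Peterson and Serhiyenko \cite{PeSe} have classified tame integer $\text{SL}_k$-tilings using transition matrices and Pl\"ucker friezes, and Karpenkov et al.\ \cite{KSVZ} have classified tame integer tilings whose 2-by-2 blocks have any fixed determinant.

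For $u=(a,b)$ and $v=(c,d)$ in $R^2$ we write $[u,v]=ad-bc$. The pair $u$ is \emph{unimodular} if $aR+bR=R$.

\begin{definition}
The \emph{Farey complex} $\mathscr{F}_{R,U}$ has as vertices the orbits $Uu$ of unimodular pairs under scalar multiplication by $U$, with a directed edge $Uu\to Uv$ whenever $[u,v]\in U$. When $U=\{1\}$ we denote it by $\mathscr{E}_R$. Two vertices are \emph{equivalent} if one is a multiple of the other by an element of $R^\times$.
\end{definition}

The faces attached to this graph in \cite{SVZ} play no part in the classification. A \emph{path} is a sequence of vertices with a directed edge from each to the next; it is \emph{bi-infinite} if indexed by $\mathbb{Z}$, and it has \emph{length} $n$ if indexed by $0,1,\dots,n$. The action of $\SL(R)$ on $R^2$ gives an action on paths. We will see in Section~\ref{section2} that every path in $\mathscr{F}_{R,U}$ has a \emph{lift}, that is, a path in $\mathscr{E}_R$ sent to it by $u\longmapsto Uu$.

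Given two bi-infinite paths in $\mathscr{F}_{R,U}$, choose lifts $(u_i)$ and $(v_j)$ and define
\begin{equation}\label{eqnT}
m_{i,j}=[u_i,v_j],\quad\text{for }i,j\in\mathbb{Z}.
\end{equation}
To allow for the choice of lifts, we let $(\mu,\nu)\in U\times U$ act on tame $\SL$-tilings by $m_{i,j}\longmapsto \mu^{(-1)^i}\nu^{(-1)^j}m_{i,j}$.

\begin{theorem}\label{thm1}
Formula \eqref{eqnT} induces a bijection
\[
\SL(R)\Big\backslash\left\{\begin{array}{c}\textnormal{pairs of bi-infinite}\\ \textnormal{paths in }\mathscr{F}_{R,U}\end{array}\right\}
\ \longrightarrow\
(U\times U)\Big\backslash\left\{\begin{array}{c}\textnormal{tame $\SL$-tilings}\\ \textnormal{over }R\end{array}\right\}.
\]
\end{theorem}

Next, consider a path of length $n$ in $\mathscr{F}_{R,U}$ whose end vertices are equivalent. Any lift $\langle u_0,u_1,\dots,u_n\rangle$ satisfies $u_n=\lambda u_0$ for a unit $\lambda$, which is unique since $\lambda=[u_n,u_1]$. The \emph{continuation} of this lift is the bi-infinite sequence obtained from the rule $u_{i+n}=\lambda^{(-1)^i}u_i$. Using the continuation, we define
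\begin{equation}\label{eqnF}
m_{i,j}=[u_j,u_i],\quad\text{for }0\leq i-j\leq n.
\end{equation}
We let $\mu\in U$ act on tame semiregular friezes by $m_{i,j}\longmapsto\mu^{(-1)^i+(-1)^j}m_{i,j}$.

\begin{theorem}\label{thm2}
Formula \eqref{eqnF} induces a bijection
\[
\SL(R)\Big\backslash\left\{\begin{array}{c}\textnormal{paths of length $n$ in }\mathscr{F}_{R,U}\\ \textnormal{with equivalent ends}\end{array}\right\}
\ \longrightarrow\
U\Big\backslash\left\{\begin{array}{c}\textnormal{tame semiregular friezes}\\ \textnormal{of width $n$ over }R\end{array}\right\}.
\]
\end{theorem}

A path $\langle u_0,u_1,\dots,u_n\rangle$ in $\mathscr{E}_R$ is \emph{semiclosed} if $u_n=-u_0$.

\begin{theorem}\label{thm3}
Formula \eqref{eqnF} induces a bijection
\[
\SL(R)\Big\backslash\left\{\begin{array}{c}\textnormal{semiclosed paths of}\\ \textnormal{length $n$ in }\mathscr{E}_R\end{array}\right\}
\ \longrightarrow\
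\left\{\begin{array}{c}\textnormal{tame regular friezes}\\ \textnormal{of width $n$ over }R\end{array}\right\}.
\]
\end{theorem}

The substance of these theorems is that every tame array comes from paths. To prove this, the authors of \cite{SVZ} encode paths by the coefficients of three-term recurrences (their Section~3), derive such recurrences for the rows and columns of a tame tiling by Dodgson condensation (their Theorem~6.1), and match the two. For friezes they also construct extensions of infinite and finite friezes to the whole plane, checking the diamond rule and tameness case by case (their Lemma~7.3 and Proposition~8.2). We replace all of this with a single cofactor expansion, which we call the corner rule, and two short inductions. The theorem on friezes no longer depends on the theorem on tilings, and the unique extension of a tame frieze to a tame tiling becomes a consequence of the classification (Corollary~\ref{cor1}).

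Figure~\ref{fig1} shows the method at work on a tame frieze over $\mathbb{Z}/6\mathbb{Z}$ taken from \cite{SVZ}. Reading down the first two columns, after the initial vertex $(0,-1)$, we find the semiclosed path
\[
(0,-1)\to(1,0)\to(4,1)\to(1,2)\to(0,1).
\]
The frieze of this path has the same first two columns, so it only remains to see that these columns force every other entry. The diamond rule does not suffice: for the entry $x$ it gives $2x=2$, which allows both $x=1$ and $x=4$. However, the one complete 3-by-3 block in the figure has determinant $x-4$, so $x=4$.

\begin{figure}[ht]
\centering
$\begin{matrix}
0&&\\
1&0&\\
4&1&0\\
1&2&1\\
0&1&x\\
&0&1\\
&&0
\end{matrix}$
\caption{Columns 0, 1, and 2 of a tame frieze of width 4 over $\mathbb{Z}/6\mathbb{Z}$}
\label{fig1}
\end{figure}

Several ingredients come from earlier work. The facts in Section~\ref{section2} are essentially in \cite{SVZ}, as is the normalisation in Section~\ref{section4}; our check of tameness by factorisation follows \cite{FKST}. The idea of reading paths from two adjacent rows or columns is described in \cite[Section~1]{Sh} and illustrated for a frieze in \cite{SVZ}, and it underlies the embedding of friezes in a Grassmannian in \cite{MOST}. That tame tilings over a field are determined by small sets of entries goes back to \cite{BeRe}, and solving a vanishing minor for one unknown entry is a standard device in low-rank matrix completion (see, for example, \cite{KTT}). Our contribution is to show that this device, applied directly on the plane and on the strip, gives the whole classification over any ring.

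\section{Paths in Farey complexes}\label{section2}

In this section we show that paths give rise to tame tilings, and we describe the lifts of a path.

If $[u,v]=1$, then $u$ and $v$ are unimodular. The directed edges of $\mathscr{E}_R$ are therefore exactly the ordered pairs of columns of matrices in $\SL(R)$, so $\SL(R)$ acts \emph{simply transitively} on them.

Regarding pairs as column vectors, we have $[u,v]=u^TJv$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Multiplicativity of determinants gives $[Au,Av]=[u,v]$, for $A\in\SL(R)$, and
\begin{equation}\label{eqnP}
\det\begin{pmatrix}[u,v]&[u,v']\\ {}[u',v]&[u',v']\end{pmatrix}=[u,u'][v,v'].
\end{equation}

\begin{lemma}\label{lemA}
If $(u_i)$ and $(v_j)$ are bi-infinite paths in $\mathscr{E}_R$, then the array with entries $[u_i,v_j]$ is a tame $\SL$-tiling.
\end{lemma}
\begin{proof}
The diamond rule follows from \eqref{eqnP}. Each 3-by-3 block is the product of a 3-by-2 matrix with rows $u_i^T$ and a 2-by-3 matrix with columns $Jv_j$. Padding these factors with zeros to make them square, we see that the block has determinant 0.
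\end{proof}

We let $\mu\in U$ act on paths in $\mathscr{E}_R$ by the \emph{rescaling} $u_i\longmapsto\mu^{(-1)^i}u_i$. This commutes with the action of $\SL(R)$. The next lemma identifies paths in $\mathscr{F}_{R,U}$ with $U$-orbits of paths in $\mathscr{E}_R$.

\begin{lemma}\label{lemB}
Every finite or bi-infinite path in $\mathscr{F}_{R,U}$ has a lift, and its lifts form a single $U$-orbit.
\end{lemma}
\begin{proof}
Suppose that $u_i$ represents the $i$th vertex and $w$ the next. Then $[u_i,w]\in U$, and $u_{i+1}=[u_i,w]^{-1}w$ is the only element of $Uw$ with $[u_i,u_{i+1}]=1$. The preceding vertex is treated in the same way. Hence there is exactly one lift through each representative $u_0$ of the zeroth vertex. Rescaling this lift by $\mu$ gives the lift through $\mu u_0$.
\end{proof}

\section{Rigidity of tame tilings and friezes}\label{section3}

Here we show that a tame array is determined by a small part of itself. We begin with the corner rule.

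\begin{lemma}\label{lemC}
In a tame $\SL$-tiling or tame frieze, each corner entry of a 3-by-3 block is determined by the other eight entries of the block.
\end{lemma}
\begin{proof}
The cofactor of a corner entry $x$ is the determinant of a 2-by-2 block, which is 1. The 3-by-3 block therefore has determinant $x+D$, where $D$ is the determinant obtained on replacing that entry by 0. Hence $x=-D$.
\end{proof}

No division is involved, so zero divisors cause no difficulty. We apply the rule first on the plane and then on the strip.

\begin{lemma}\label{lemD}
Two tame $\SL$-tilings that agree in rows $0$ and $1$ and in columns $0$ and $1$ are equal.
\end{lemma}
\begin{proof}
If not, choose a position $(i,j)$ at which they differ that is as near as possible to the point $(\tfrac12,\tfrac12)$. Consider the 3-by-3 block that extends from the corner $(i,j)$ towards this point. Since $i,j\notin\{0,1\}$, its other eight positions are strictly nearer, so the tilings agree there. This contradicts Lemma~\ref{lemC}.
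\end{proof}

\begin{lemma}\label{lemE}
Two tame semiregular friezes of width $n$ that agree in columns $0$ and $1$ are equal.
\end{lemma}
\begin{proof}
The friezes agree on the diagonals $i-j=0,1,n$ by definition. They also agree on the diagonal $i-j=n-1$, because they share the entry $m_{n-1,0}$ and the diamond rule gives $m_{j+n-1,j}\,m_{j+n,j+1}=1$ for all $j$. Hence any position $(i,j)$ at which they differ satisfies $2\leq i-j\leq n-2$. For such a position, the 3-by-3 blocks centred at $(i-1,j-1)$ and $(i+1,j+1)$ lie within the strip, and both have $(i,j)$ as a corner.

If the friezes differ at a position with $j\geq 2$, choose one with $i+j$ least. The other eight positions of the block centred at $(i-1,j-1)$ have smaller index sum and column index at least $0$, so the friezes agree there, contrary to Lemma~\ref{lemC}. If they differ at a position with $j\leq -1$, choose one with $i+j$ greatest; then the block centred at $(i+1,j+1)$ gives the same contradiction.
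\end{proof}

\section{Tame $\SL$-tilings}\label{section4}

We can now classify tilings by writing down the pair of paths that belongs to each of them.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose first that $U=\{1\}$. By Lemma~\ref{lemA}, formula \eqref{eqnT} assigns a tame $\SL$-tiling to each $\SL(R)$-orbit of pairs of paths. By simple transitivity, each orbit contains exactly one pair with $v_0=(0,1)$ and $v_1=(-1,0)$. We must show that each tame $\SL$-tiling $\mathbf{M}=(m_{i,j})$ comes from exactly one such pair.

For a pair of this type, the equations \eqref{eqnT} in columns 0 and 1 and in rows 0 and 1 read
\begin{equation}\label{eqnI}
u_i=(m_{i,0},m_{i,1}),\qquad [u_0,v_j]=m_{0,j},\qquad [u_1,v_j]=m_{1,j}.
\end{equation}
These equations determine unique sequences $(u_i)$ and $(v_j)$ in $R^2$, because the linear system for $v_j$ has determinant $[u_0,u_1]=1$. Its solutions for $j=0$ and $j=1$ are $(0,1)$ and $(-1,0)$. The sequence $(u_i)$ is a path by the diamond rule, and $(v_j)$ is a path by the diamond rule and \eqref{eqnP}. The tame tiling of this pair agrees with $\mathbf{M}$ in rows 0 and 1 and columns 0 and 1, so it equals $\mathbf{M}$, by Lemma~\ref{lemD}.

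Now let $U$ be arbitrary. Rescaling the two paths by $\mu$ and $\nu$ multiplies $[u_i,v_j]$ by $\mu^{(-1)^i}\nu^{(-1)^j}$, so the bijection just obtained is $(U\times U)$-equivariant. The theorem follows on passing to orbits and applying Lemma~\ref{lemB}.
\end{proof}

\section{Tame friezes}\label{section5}

In this section we prove Theorems~\ref{thm2} and~\ref{thm3} by the same method.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose first that $U=\{1\}$, and let $\langle u_0,u_1,\dots,u_n\rangle$ be a path with $u_n=\lambda u_0$, where $\lambda\in R^\times$. Its continuation is a path, since $[u_{i+n},u_{i+n+1}]=[u_i,u_{i+1}]$. By Lemma~\ref{lemA}, the entries $[u_j,u_i]=[u_i,-u_j]$ form a tame $\SL$-tiling, and they equal $0$, $1$, and $0$ when $i-j$ is $0$, $1$, and $n$, respectively. Thus \eqref{eqnF} is a tame semiregular frieze, which depends only on the $\SL(R)$-orbit of the path.

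Each orbit contains exactly one path with $u_0=(0,-1)$ and $u_1=(1,0)$, and for this path $u_i=([u_0,u_i],[u_1,u_i])$. Hence the only path of this type that can give a prescribed tame semiregular frieze $\mathbf{F}=(m_{i,j})$ is
\begin{equation}\label{eqnJ}
u_0=(0,-1),\qquad u_i=(m_{i,0},m_{i,1}),\quad\text{for }1\leq i\leq n.
\end{equation}
Conversely, define $u_0,u_1,\dots,u_n$ by \eqref{eqnJ}. Then $u_1=(1,0)$, so $[u_0,u_1]=1$, and $[u_i,u_{i+1}]=1$ for $1\leq i<n$ by the diamond rule. In particular, $u_n=(0,m_{n,1})$ is unimodular, so it is a unit multiple of $u_0$. We therefore have a path with equivalent ends. Its frieze agrees with $\mathbf{F}$ in columns 0 and 1, since the only entries of those columns absent from \eqref{eqnJ} are $m_{0,0}=m_{n+1,1}=0$. By Lemma~\ref{lemE}, its frieze is $\mathbf{F}$.

Now let $U$ be arbitrary. If we rescale a continuation by $\mu\in U$, then the vertices $u_i'=\mu^{(-1)^i}u_i$ satisfy
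\[
u'_{i+n}=\bigl(\lambda\mu^{(-1)^n-1}\bigr)^{(-1)^i}u_i',
\]
so they form the continuation of $\langle u_0',u_1',\dots,u_n'\rangle$. Rescaling thus multiplies the entry \eqref{eqnF} by $\mu^{(-1)^i+(-1)^j}$. Hence our bijection is $U$-equivariant, and Lemma~\ref{lemB} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The frieze of a path with $u_n=\lambda u_0$ satisfies
\[
m_{j+n-1,j}=\lambda^{(-1)^{j-1}}[u_j,u_{j-1}]=-\lambda^{(-1)^{j-1}},
\]
so it is regular if and only if $\lambda=-1$. The required bijection is therefore a restriction of that of Theorem~\ref{thm2}, with $U=\{1\}$.
\end{proof}

This completes the classification. In \cite{SVZ} a tame frieze is identified with a tame tiling that extends it. We have not needed that identification, but we finish by deducing it, so that the theorems hold with either convention.

\begin{corollary}\label{cor1}
Every tame frieze is the restriction of exactly one tame $\SL$-tiling.
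\end{corollary}
\begin{proof}
The diamond rule gives $m_{j+1,j}\,m_{j+2,j+1}=1$, so $m_{j+1,j}=\alpha^{(-1)^j}$ for some unit $\alpha$. Dividing column $j$ by $\alpha^{(-1)^j}$, for each $j$, preserves the diamond rule and tameness, so we may assume that the frieze is semiregular. It then has the form \eqref{eqnF}, and the same formula for all $i,j\in\mathbb{Z}$ gives a tame extension.

By Theorem~\ref{thm1}, any tame extension has entries $[u_i,v_j]$ for some paths $(u_i)$ and $(v_j)$ in $\mathscr{E}_R$. We expand vectors in the basis $u_j,u_{j+1}$ of $R^2$. From $[u_j,v_j]=0$ and $[u_{j+1},v_j]=1$ we obtain $v_j=-u_j$. From $[u_{j+n},v_j]=0$ we then obtain $u_{j+n}=\lambda_ju_j$ for some $\lambda_j\in R$, and $\lambda_j\lambda_{j+1}=[u_{j+n},u_{j+n+1}]=1$. Thus $(u_i)$ is the continuation of $\langle u_0,u_1,\dots,u_n\rangle$. By Theorem~\ref{thm2}, the frieze determines this path up to the action of $\SL(R)$, so it determines every entry $[u_j,u_i]$ of the extension.
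\end{proof}

\end{document}
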